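\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\xx{\mathbf{x}}
\newcommand\qq{\mathbf{q}}
\newcommand\bt{\mathbf{t}}
\newcommand\one{\mathbf{1}}
\newcommand\cA{\mathcal{A}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ep{\varepsilon}
\newcommand\Ga{\mathbb{G}_\mathrm{a}}
\newcommand\Gm{\mathbb{G}_\mathrm{m}}
\newcommand{\Atwo}{{\mathbf A}_2}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\meas}{meas}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The error term for a quintic del Pezzo surface]{The error term in
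Manin's conjecture for a quintic del Pezzo surface with $\Atwo$ singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For the split quintic del Pezzo surface of type $\Atwo$, the error term in
Manin's conjecture is shown to be $O(B^{5/6+\ep})$ and $\Omega_\pm(B^{3/4})$.
It is $O(B^{3/4+\ep})$ in mean square if and only if the Riemann hypothesis
holds. The height zeta function has the natural boundary $\RE s=2/3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The equations
\begin{equation}\label{eq:surface}
\begin{split}
&x_0x_2-x_1x_5 = x_0x_2-x_3x_4 = x_0x_3+x_1^2+x_1x_4\\
={}&x_0x_5+x_1x_4+x_4^2 = x_3x_5+x_1x_2+x_2x_4 = 0
\end{split}
\end{equation}
cut out a split quintic del Pezzo surface $S\subset\PP^5$ over $\QQ$ with one
singular point, of type $\Atwo$. Removing its four lines leaves an open subset
$U$. Write $H(\xx):=\max_i|x_i|$ for a point with coprime integral coordinates,
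and put
\[
N_{U,H}(B):=\#\{\xx\in U(\QQ)\mid H(\xx)\le B\},\qquad
Z(s):=\sum_{\xx\in U(\QQ)}H(\xx)^{-s}.
\]
Let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros of the
Riemann zeta function, and let
\[
\theta:=\frac{4+\Theta}{6}\in\left[\frac34,\frac56\right].
\]

Our result, which assumes no unproved hypothesis, is this.

\begin{theorem}
There is a real polynomial $P$ of degree $4$, with leading coefficient
\[
c_{S,H}=\frac{\omega_\infty}{864}\prod_p\left(1-\frac1p\right)^5
\left(1+\frac5p+\frac1{p^2}\right),
\]
where
\[
\omega_\infty=\int_{\RR^2}\frac{\dd u\dd v}
{\max\{1,|u|,|v|,|u(u+v)|,|v(u+v)|,|uv(u+v)|\}},
\]
such that
\[
E(B):=N_{U,H}(B)-BP(\log B),\qquad
E_2(B):=\left(\frac1B\int_B^{2B}E(x)^2\dd x\right)^{1/2}
\]
and $Z(s)$ have the following properties.
\begin{enumerate}
\item\label{it:point} For all $\ep>0$, we have
$E(B)\ll_\ep B^{\max\{\theta,4/5\}+\ep}$. In particular,
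\[N_{U,H}(B)=BP(\log B)+O_\ep(B^{5/6+\ep}).\]
\item\label{it:mean} For all $\ep>0$, we have $E_2(B)\ll_\ep B^{\theta+\ep}$.
\item\label{it:omega} We have $E(B)=\Omega_\pm(B^{3/4})$ and
$E_2(B)=\Omega(B^{3/4})$. The Riemann hypothesis holds if and only if
$E_2(B)\ll_\ep B^{3/4+\ep}$ for all $\ep>0$.
\item\label{it:zeta} The function $Z(s)$ continues meromorphically to
$\RE s>2/3$, and its only pole in $\RE s>\theta$ is $s=1$. Every point of the
line $\RE s=2/3$ is a limit of poles, so this line is a natural boundary.
\end{enumerate}
\end{theorem}

Manin's conjecture \cite{FMT}, refined by Peyre \cite{Pey}, concerns the leading
term. It was established for $S$ by Derenthal \cite{Der}, in the form
\[N_{U,H}(B)=c_{S,H}B(\log B)^4+O(B(\log B)^{4-1/5}).\]
(The substitution $t_1=t_5u$, $t_6=-(u+v)/t_5$ turns his $\omega_\infty$ into
ours.) Derenthal and Loughran \cite{DL} later found that $S$ is an equivariant
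compactification of $\Ga\rtimes\Gm$. Tanimoto and Tschinkel \cite{TT} treated
such compactifications under restrictions on the boundary. Wang \cite{Wan}
treated all strictly split ones over $\QQ$, saving a factor $\log B$ in a
smoothed count, and Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} obtained
the leading term for solvable groups.

For some other singular del Pezzo surfaces, $Z(s)$ has been continued to the
left of $\RE s=1$; see \cite{BB} and \cite{Lou}. The closest model for our
theorem is the work of de la Bret\`eche and Swinnerton-Dyer \cite{BSD} on the
toric cubic surface $x_0^3=x_1x_2x_3$. Under the Riemann hypothesis, they find a
natural boundary and relate the error term to the zeros of $\zeta$.

The dependence on $\Theta$ is a feature of the surface. By
Lemma~\ref{lem:poles}, a zero $\rho$ to the right of the critical line gives a
pole of $Z$ at $(4+\rho)/6$, unless one of four explicit linear functions of
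$\rho$ is a zero as well. A recent preprint \cite{OAI} states that
$\Theta\le7/8$. Granting this, part~\eqref{it:point} gives the error term
$O(B^{13/16+\ep})$; we do not use \cite{OAI} anywhere else.

One question remains open. Under the Riemann hypothesis, we reach the optimal
exponent $3/4$ in mean square, but only $4/5$ for individual $B$. One obstacle is
that $Z(s)$ contains the divisor problem generated by
$\zeta(2s-1)^3\zeta(3s-2)\zeta(s)$, for which we cannot prove an error term
$O(B^{3/4+\ep})$ even conditionally.

As in \cite{TT} and \cite{Wan}, we separate the mean value along the
$\Ga$-orbits from the oscillating part. This is done in
Section~\ref{sec:lattices}, after expanding the height in terms of plane
lattices. Section~\ref{sec:real} collects archimedean estimates. In
Section~\ref{sec:ZM}, Poisson summation reduces the oscillating part to the
divisor bound. The mean value is continued and estimated in
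Sections~\ref{sec:Z0a} and~\ref{sec:Z0b}. We find its poles in
Section~\ref{sec:poles}, following the approach of Estermann \cite{Est} and
Dahlquist \cite{Dah} to natural boundaries of Euler products (see also
\cite{BS}). The theorem is deduced in Section~\ref{sec:final}.

\section{A family of lattices}\label{sec:lattices}

We write $s=\sigma+it$, $\jb{x}:=(1+x^2)^{1/2}$, $x_+:=\max\{x,0\}$ and
$\widehat f(\xi):=\int f(x)e^{-2\pi i x\cdot\xi}\dd x$. The numbers $\ep,\delta$
are small and positive, and implied constants may depend on them. If a region is
defined by conditions on real parts, then estimates in it (including the words
``bounded'' and ``polynomial growth'') are meant uniformly for real parts in a
compact subset.

The hyperplane $x_0=0$ meets $S$ in three lines. Its complement in $S$ is
parameterized by
\[(u,v)\mapsto(1:u:-uvw:-uw:v:-vw),\qquad w:=u+v,\]
and the fourth line is $w=0$. Hence $U(\QQ)=\{(u,v)\in\QQ^2\mid w\ne0\}$ and
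$H=H_\infty\prod_pH_p$, where, for each place $\nu$,
\[H_\nu(u,v):=\max\{1,|u|_\nu,|v|_\nu,|uw|_\nu,|vw|_\nu,|uvw|_\nu\}.\]

Let $\qq=(d,q_1,q_2,r)$ run over the quadruples of positive integers for which
$q_1,q_2,r$ are pairwise coprime and $k:=r/\gcd(r,d^2)$ is squarefree. Put
\[
\Lambda_\qq:=\{(u,v)\in\QQ^2\mid dq_1u\in\ZZ,\ dq_2v\in\ZZ,\ dq_1q_2w\in r\ZZ\}
\]
and
\[
w_\qq:=\frac{r}{dq_1q_2},\qquad Q_\qq:=\frac{d^3q_1^2q_2^2k^2}{r}.
\]
On $\Lambda_\qq$, the coordinate $w$ takes exactly the values in $w_\qq\ZZ$, and
for each of them $u$ runs over a coset of $d^{-1}\ZZ$. Note that $r/k\mid d^2$,
that every prime factor of $q_1q_2r$ divides the integer $Q_\qq$, and that
\begin{equation}\label{eq:Q}
Q_\qq\ge dkq_1^2q_2^2,\qquad Q_\qq w_\qq=d^2k^2q_1q_2.
\end{equation}
With the abbreviation $y=p^{-s}$, define
\[
c_\qq(s):=Q_\qq^{-s}\prod_{p\nmid q_1q_2r}(1-3y^2+2y^3)
\prod_{p\mid q_1q_2r,\ p\nmid k}(1-y)(1-y^2)\prod_{p\mid k}(y-1).
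\]
This is a Dirichlet series $\sum_nc_{\qq,n}n^{-s}$, and
\begin{equation}\label{eq:c}
\sum_n|c_{\qq,n}|n^{-\sigma}\ll Q_\qq^{-\sigma+\delta}\qquad(\sigma>1/2).
\end{equation}

The next lemma takes the place of the universal torsor and the M\"obius
inversions in \cite{Der}.

\begin{lemma}\label{lem:lattices}
For $(u,v)\in U(\QQ)$ and $\sigma>1/2$, we have
\[\prod_pH_p(u,v)^{-s}=\sum_{\qq\,:\,(u,v)\in\Lambda_\qq}c_\qq(s).\]
\end{lemma}

\begin{proof}
Fix $p$. Consider the triples $\bt=(a,b,c)\in\ZZ^3$ whose maximum is attained at
least twice, ordered coordinatewise, and let $\one=(1,1,1)$. Let
$L(\bt)\subset\QQ_p^2$ be the lattice given by $|u|_p\le p^a$, $|v|_p\le p^b$,
$|w|_p\le p^c$. There are $j$ triples $\bt'$ strictly between $\bt-\one$ and
$\bt$, where $j=3$ if $a=b=c$ and $j=2$ otherwise. Any two of the $L(\bt')$ meet
in $L(\bt-\one)$. So the subset of $L(\bt)$ on which all three inequalities are
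equalities has the indicator function
\[1_{L(\bt)}-\sum_{\bt'}1_{L(\bt')}+(j-1)1_{L(\bt-\one)}.\]
On this subset, $H_p^{-s}$ has a constant value $f(\bt)$, symmetric in $a,b$. It
is $y^{a_++2b_+}$ if $a\le b=c$, and $y^{a_++(a+c)_+}$ if $c\le a=b$. Therefore
\[
H_p^{-s}=\sum_\bt g(\bt)1_{L(\bt)},\qquad
g(\bt):=f(\bt)-\sum_{\bt<\bt'<\bt+\one}f(\bt')+(j-1)f(\bt+\one).
\]
This holds at first for $uvw\ne0$. Inserting the values of $f$ shows that
$g(\bt)=0$ except in the following cases:
\begin{equation}\label{eq:g}
g(\bt)=\begin{cases}
y^{3a}(1-3y^2+2y^3),&a=b=c\ge0,\\
y^{a+b+c}(1-y)(1-y^2),&a,b\ge0,\ c\ge-a,\ \bt\notin\ZZ\one,\\
y^{a+1}(y-1),&a=b\ge0,\ c=-a-1.
\end{cases}
\end{equation}
All lattices that occur contain $\ZZ_p(1,-1)$. Hence both sides are locally
constant in $u$ for fixed $w\ne0$, and the identity extends to $uv=0$. Now
multiply over all $p$ and define $\qq$ by $a=v_p(dq_1)$, $b=v_p(dq_2)$,
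$c=v_p(dq_1q_2/r)$. The expansion converges absolutely because, at a given
point, the absolute values of the local terms add up to $1+O(p^{-2\sigma})$ for
almost all $p$.
\end{proof}

For a function $F$ on $\RR^2$, written in the coordinates $(u,w)$, let
\[
\Delta_\qq[F]:=\sum_{w\in w_\qq\ZZ\setminus\{0\}}
\Bigg(\sum_{u\,:\,(u,w-u)\in\Lambda_\qq}F(u,w)-d\int_\RR F(u,w)\dd u\Bigg).
\]
For $\sigma>1$ and $M\in\{1,2,4,\dots\}$, we set
\begin{align*}
Z_0(s)&:=\sum_\qq c_\qq(s)\,d\sum_{w\in w_\qq\ZZ\setminus\{0\}}
\int_\RR H_\infty(u,w-u)^{-s}\dd u,\\
Z_M(s)&:=\sum_{\qq\,:\,M\le dk<2M}c_\qq(s)\Delta_\qq[H_\infty^{-s}].
\end{align*}

\begin{lemma}\label{lem:trivial}
For $\sigma>1$, these series converge absolutely, and $Z=Z_0+\sum_MZ_M$.
Moreover,
\[Z_M(s)=s\int_1^\infty N_M(B)B^{-s-1}\dd B\quad\text{with}\quad
N_M(B)\ll B^{1+\ep}/M.\]
\end{lemma}

\begin{proof}
Since $H_\infty\gg|w|\jb u$, the sum over $w$ in $Z_0$ is $O(w_\qq^{-\sigma})$.
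So $Z_0$ converges absolutely by \eqref{eq:Q} and \eqref{eq:c}.

The set $\{H_\infty\le R\}$ is empty for $R<1$, and $|w|\ll R^{1/2}$ on it. For
fixed $w$, it consists of $O(1)$ intervals. Thus
$\Delta_\qq[1_{H_\infty\le R}]\ll R^{1+\ep}/w_\qq$ for all $R>0$, and
\[
\begin{split}
N_M(B)&:=\sum_{M\le dk<2M}\sum_nc_{\qq,n}\Delta_\qq[1_{H_\infty\le B/n}]\\
&\ll B^{1+\ep}\sum_{M\le dk<2M}\frac{Q_\qq^{-\ep/2}}{d^2k^2q_1q_2}
\ll\frac{B^{1+\ep}}M.
\end{split}
\]
We have taken absolute values throughout, so the sum of
$|c_\qq(s)|H_\infty^{-\sigma}$ over all $\qq$ and all points of $\Lambda_\qq$
with $w\ne0$ is finite. The decomposition of $Z$ now follows from
Lemma~\ref{lem:lattices}.
\end{proof}

When counting points, we will discard large $M$ by Lemma~\ref{lem:trivial} and
treat small $M$ by continuing $Z_M$ to the left. The only pole of $\sum_MZ_M$ in
$\sigma>2/3$ will be at $s=1$, so all other poles of $Z$ come from $Z_0$.

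\section{Functions on the real plane}\label{sec:real}

Fix smooth functions $\phi,\psi\ge0$ on $(0,\infty)$ such that $\phi$ is
supported in $[1/2,2]$, $\sum_{j\ge0}\phi(x/2^j)=1$ for $x\ge1$, $\psi(x)=0$ for
$x\ge2$, and $\psi(x)+\psi(1/x)=2$. Let $(V,W)$ run over the pairs with
$V,VW\in\{1,2,4,\dots\}$, and put
\[
F_{V,W}(u,w):=H_\infty(u,v)^{-s}\,\psi\left(\frac{\jb u}{\jb v}\right)
\phi\left(\frac{\jb u}V\right)\phi\left(\frac{\jb{Vw}}{VW}\right),
\]
where $v=w-u$. With $Y:=VW(V+W)$, we have
\begin{equation}\label{eq:Y}
\max\{V,VW,VW^2\}\le Y,\qquad\sum_{V,W}Y^{-\delta}\ll1.
\end{equation}

\begin{lemma}\label{lem:box}
Let $1/2\le\sigma\le2$ and $f(x_1,x_2):=F_{V,W}(Vx_1,Wx_2)$. Then $f$ is
supported in $[-2,2]^2$ and has Lipschitz constant $O(Y^{-\sigma}|s|)$. For
$0\le a<3/2$, the numbers
\[
\cA_a(n):=\Bigg(\sum_{j\in\ZZ}\ \sup_{j\le\xi\le j+1}(|n|+|\xi|)^{2a}
|\widehat f(n,\xi)|^2\Bigg)^{1/2}
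\]
satisfy $\sum_{n\in\ZZ}\cA_a(n)^2\ll_aY^{-2\sigma}|s|^{2a}$.
\end{lemma}

\begin{proof}
On the support, $\jb u\asymp V$, $\jb{Vw}\asymp VW$ and $\jb v\asymp V+W$. So
the product of the three cut-off functions has uniformly bounded derivatives in
$x_1,x_2$, and $H_\infty\asymp\jb v(1+\jb u|w|)\asymp Y$. The function
$H_\infty/Y$ is a maximum of twelve polynomials in $x_1,x_2$ with bounded
degrees and coefficients. On $[-3,3]^2$, it becomes convex after adding
$C(x_1^2+x_2^2)$ for an absolute constant $C$. Hence its gradient is bounded and
of bounded variation there, uniformly in $V,W$.

It follows that $g:=Y^sf$ satisfies $g\ll1$ and $\nabla g\ll|s|$, and that
$\nabla g$ has variation $O(|s|^2)$. Bounding the square of the $L^2$-norm by
the product of the $L^\infty$- and $L^1$-norms, we get
$\|\nabla g(\cdot+h)-\nabla g\|_{L^2}^2\ll|s|^3|h|$. Take $h$ of length $1/(4L)$
along each axis. Plancherel's theorem gives
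\[\int_{L\le|\xi|\le2L}|\widehat g(\xi)|^2\dd\xi\ll\min\{1,(|s|/L)^3\},\]
and so $\int(1+|\xi|)^{2a}|\widehat g|^2\ll|s|^{2a}$. The same holds for $x_1g$,
$x_2g$ and $x_1x_2g$. On a unit square, $\sup|\widehat g|$ is bounded by a
constant times the sum of the $L^2$-norms of $\widehat g$,
$\partial_1\widehat g$, $\partial_2\widehat g$ and
$\partial_1\partial_2\widehat g$. Summing over unit squares proves the lemma.
\end{proof}

For $Z_0$, we need the integral
\[A(s,z):=\int_{\RR^2}H_\infty(u,v)^{-s}|w|^z\dd u\dd v.\]
Put $e_j:=(z+2-js)^{-1}$ and
\begin{gather*}
J_1:=\int_1^\infty a^{-z-2}\dd a,\qquad J_2:=\int_{1/2}^1a^{-z/2-1}\dd a,\qquad
J_3:=\int_1^2a^{-s}\dd a,\\
J_4:=\int_{1/2}^2a^{-s}|1-a|^{2s-z-2}\dd a,\qquad
J_5:=\int_2^\infty a^{-s}(a-1)^{(s-z-2)/2}\dd a.
\end{gather*}

\begin{lemma}\label{lem:A}
In the region $\max\{-1,-\sigma\}<\RE z<\min\{3\sigma-2,2\sigma-1\}$, the
function $A$ is holomorphic and bounded, and
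\begin{equation}\label{eq:A}
\begin{split}
\tfrac14A(s,z)={}&(e_0-e_1)J_1+(e_0-e_2)J_2+(e_1-e_2)J_3\\
&+(e_2-e_3)J_4+(e_1-e_3)J_5.
\end{split}
\end{equation}
Let $\tau$ be the imaginary part of $z$. Then $A\ll|s|/\tau^2$ for
$|\tau|\ge4|s|$. If $2/3<\sigma<1$ and $\RE z=\sigma-1$, then
\begin{equation}\label{eq:Aline}
A(s,z)\ll\sum_{j=0}^3\frac{|s|}{\jb{\tau-jt}(|s|+|\tau-jt|)}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, $A/4$ is the integral over $w>0$, $u\ge v$. Write $u=aw$ with
$a\ge1/2$, and $b=|1-a|$. Then
\[
\tfrac14A=\int_{1/2}^\infty\int_0^\infty\max\{1,aw,aw^2,abw^3\}^{-s}w^{z+1}
\dd w\dd a.
\]
A point $w_*$ at which the degree of the largest monomial jumps from $j$ to $l$
contributes $(e_j-e_l)H_\infty^{-s}w_*^{z+2}$ to the inner integral. The triples
$(w_*,j,l)$ are
\[
\begin{array}{ll}
(a^{-1/2},0,2),\ (b^{-1},2,3)&\text{for }1/2<a<1,\\
(a^{-1},0,1),\ (1,1,2),\ (b^{-1},2,3)&\text{for }1<a<2,\\
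(a^{-1},0,1),\ (b^{-1/2},1,3)&\text{for }a>2.
\end{array}
\]
This gives \eqref{eq:A}, in which the poles of $e_1$ and $e_2$ are removable.
For real $s,z$, it shows that the integral converges in the stated region. The
estimates follow from $J_1,\dots,J_5\ll1$ and $e_j-e_l=(j-l)se_je_l$.
\end{proof}

\begin{lemma}\label{lem:Ares}
The functions $A(s,3s-3)$ and $A(s,1-s)$ continue meromorphically to
$\sigma>1/2$. In $2/3<\sigma<1$, they are holomorphic except for at most a
simple pole at $3/4$. Furthermore:
\begin{enumerate}
\item\label{it:decay} For $3/4<\sigma<1$ and $|t|\ge1$, we have
$A(s,3s-3)\ll|t|^{-1/2}$ and $A(s,1-s)\ll|t|^{-1}$.
\item\label{it:nonzero} For $3/4\le\sigma\le5/6$ and $t\ge10^6$, we have
$A(s,1-s)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=3s-3$. Then $e_j\ll1$ and $J_1=1/(3s-2)$. Subtracting $a^{1/2-2s}$ from
the integrand continues $J_5$, with a simple pole at $3/4$. The first three
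terms of \eqref{eq:A} are $O(1/|t|)$. Both $J_4$ and $J_5$ have the phase
$-t\log|a(1-a)|$, whose second derivative is $t(a^{-2}+(1-a)^{-2})$. The second
derivative test \cite[Lemma~4.4]{Tit} and partial integration give
$J_4\ll|t|^{-1/2}$. One integration by parts gives $J_5\ll1/|t|$ for
$\sigma>3/4$.

Now let $z=1-s$, so that $e_j=(3-(j+1)s)^{-1}$ and $|e_j|\le1/|t|$. Subtracting
$|1-a|^{3s-3}$ from the integrand continues $J_4$ across $\sigma=2/3$. Only
\eqref{it:nonzero} remains to be proved.

Direct evaluation gives $|J_1|,|J_2|,|J_3|\le5/t$. With
$\varphi(a)=\log(|1-a|^3/a)$, we have
\[
J_4=\int_{1/2}^2\pm\frac{a^{1-\sigma}}{2a+1}\,|1-a|^{3\sigma-2}\,
\varphi'(a)e^{it\varphi(a)}\dd a,
\]
where the sign is that of $a-1$. On each side of $a=1$, the first two factors
are monotonic and bounded by $1/2$ and $1$. Integration by parts gives
$|J_4|\le5/t$. So the first four terms of \eqref{eq:A} contribute at most
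$40/t^2$. Substituting $x=1-1/a$ yields
\[
J_5=\frac{\sqrt\pi\,\Gamma(s-1/2)}{\Gamma(s)}
-\int_0^{1/2}x^{s-3/2}(1-x)^{-1/2}\dd x.
\]
By Stirling's formula and integration by parts, $|J_5|\ge t^{-1/2}-3/t$. Since
$|e_1-e_3|\ge1/(5t)$, the last term of \eqref{eq:A} exceeds $40/t^2$ in absolute
value.
\end{proof}

\section{Estimating $Z_M(s)$}\label{sec:ZM}

\begin{lemma}\label{lem:ZM}
We have $Z_M(s)=\zeta(2s-1)Z_M^a(s)+Z_M^b(s)$, with holomorphic functions
satisfying
\begin{align}
\label{eq:Za}Z_M^a(s)&\ll M^{2-3\min\{\sigma,1\}+\ep}|s|^{1/2+\ep}
&&(2/3<\sigma<2),\\
\label{eq:Zb}Z_M^b(s)&\ll M^{1/2+\ep}|s|^{1+\ep}&&(1/2<\sigma<2).
\end{align}
\end{lemma}

\begin{proof}
The family $(\Lambda_\qq,c_\qq)$ is invariant under exchanging $(u,q_1)$ with
$(v,q_2)$. For $\sigma>1$, we may therefore replace $H_\infty^{-s}$ by
$\sum_{V,W}F_{V,W}$ in the definition of $Z_M$. Fix $V,W$, write $F=F_{V,W}$,
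and let $f$ be as in Lemma~\ref{lem:box}.

In the coordinates $(u,w)$, the lattice $\Lambda_\qq$ consists of the points
$(\alpha/(dq_1),bw_\qq)$ with $\alpha,b\in\ZZ$ and
$\alpha q_2\equiv br\pmod{q_1}$. Its dual consists of the points $(dh,dm/r)$
with $h,m\in\ZZ$ and
\begin{equation}\label{eq:dual}
q_2\mid m,\qquad q_1\mid m+hr.
\end{equation}
We apply Poisson summation, which is justified by Lemma~\ref{lem:box} with
$a>1$. The terms with $h=0$ cancel the integrals in $\Delta_\qq[F]$, and we
obtain
\begin{equation}\label{eq:poisson}
\Delta_\qq[F]=\frac{d^2q_1q_2}{r}VW
\sum_{\substack{h\ne0,\ m\\\eqref{eq:dual}}}\widehat f(Vn,\mu m)-\Delta^0,
\end{equation}
where $n:=dh$, $\mu:=Wd/r$ and
\[\Delta^0:=\sum_{u\in d^{-1}\ZZ}F(u,0)-d\int_\RR F(u,0)\dd u.\]
The terms with $m\in\{0,-hr\}$ will give $\zeta(2s-1)Z^a_M$. All others,
together with $\Delta^0$, form $Z_M^b$. The estimates below show locally uniform
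convergence, and hence holomorphy. We will use
\begin{equation}\label{eq:dr}
\sum_{d\mid n}\ \sum_{r\,:\,M\le dk<2M}\frac1k\ll|n|^\delta,
\end{equation}
which holds because $r/k\mid d^2$, and
\begin{equation}\label{eq:n}
\sum_{n\ne0}|n|^\delta|Vn|^{-1/2-2\delta}\cA_a(Vn)
\ll V^{-1/2-2\delta}Y^{-\sigma}|s|^a,
\end{equation}
which follows from Lemma~\ref{lem:box} by Cauchy's inequality. Note also that
$k\le r<4M^2$ and $r/d<2M$.

\emph{The term $\Delta^0$.} It is bounded by the variation of $F(\cdot,0)$,
which is $O(Y^{-\sigma}|s|)$. For $\sigma>1/2$, we have
$\sum_{M\le dk<2M}|c_\qq(s)|\ll M^{1/2}$ by \eqref{eq:Q} and \eqref{eq:c}. The
total contribution is $O(M^{1/2}|s|)$.

\emph{The terms with $m\notin\{0,-hr\}$.} For $\sigma>1/2$, the bound
$c_\qq(s)\ll Q_\qq^{-1/2}$ gives
\[c_\qq(s)\frac{d^2q_1q_2}r\ll\frac1k\left(\frac dr\right)^{1/2},\]
which does not depend on $q_1,q_2$. Fix $n,d,r,m$. By \eqref{eq:dual}, the
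divisor bound and $\mu\ge1/(Vr)$, the number of pairs $(q_1,q_2)$ is
\[\ll(|m|+|hr|)^\delta\ll(VM^2)^\delta(|Vn|+|\mu m|)^\delta.\]
Take $a=1+3\delta$. A unit interval contains at most $1+1/\mu$ of the points
$\mu m$. By comparison with an integral,
\[\sum_{m\ne0}(|Vn|+|\mu m|)^{2\delta-2a}\ll\mu^{-1}|Vn|^{-1-4\delta}.\]
Hence Cauchy's inequality gives
\[
\sum_{m\ne0}(|Vn|+|\mu m|)^\delta|\widehat f(Vn,\mu m)|
\ll\frac{(1+\mu)^{1/2}}\mu|Vn|^{-1/2-2\delta}\cA_a(Vn).
\]
By \eqref{eq:Y},
\[
\left(\frac dr\right)^{1/2}VW\,\frac{(1+\mu)^{1/2}}\mu
=V\left(\frac rd+W\right)^{1/2}\ll(MVY)^{1/2}.
\]
Summing over $d,r$ by \eqref{eq:dr} and over $n$ by \eqref{eq:n}, we find that
these terms contribute $O(M^{1/2+2\delta}Y^{1/2-\sigma}|s|^{1+3\delta})$. This
is summable over $V,W$, and \eqref{eq:Zb} follows.

\emph{The terms with $m\in\{0,-hr\}$.} For $m=0$, condition \eqref{eq:dual} says
that $q_1\mid h$, and $q_2$ is only required to be coprime to $q_1r$. The Euler
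factor of $\sum_{q_2}q_2c_\qq(s)$ at a prime $p\nmid q_1r$ is
\[
1-3y^2+2y^3+(1-y)(1-y^2)\frac{py^2}{1-py^2}
=\frac{1+O(p^{1-3\sigma}+p^{-2\sigma})}{1-py^2}.
\]
So $d^2q_1r^{-1}\sum_{q_2}q_2c_\qq(s)$ is $\zeta(2s-1)$ times a function that is
holomorphic for $\sigma>2/3$. With $\sigma'=\min\{\sigma,1\}$, this function is
\[
\ll(q_1r)^\delta\frac{d^2q_1}r\left(\frac{d^3q_1^2k^2}r\right)^{-\sigma'}
\ll M^{2\delta}d^{2-3\sigma'}k^{-1-\sigma'}
\ll\frac{M^{2-3\sigma'+2\delta}}k.
\]
The case $m=-hr$ is the same with $q_1,q_2$ exchanged. In both cases,
$|\widehat f(Vn,\mu m)|\le|Vn|^{-a}\cA_a(Vn)$, where now $a=1/2+2\delta$. The
additional sum over a divisor of $h$ does not affect \eqref{eq:dr}. By
\eqref{eq:n}, the contribution to $Z_M^a$ is
\[\ll M^{2-3\sigma'+2\delta}V^{1/2}WY^{-\sigma}|s|^{1/2+2\delta}.\]
Since $V^{1/2}W\le Y^{1/2}$, summation over $V,W$ gives \eqref{eq:Za}.
\end{proof}

\begin{lemma}\label{lem:sumM}
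The function $\sum_MZ_M(s)$ continues holomorphically to $\sigma>2/3$, except
for at most a simple pole at $s=1$. The residue of $Z_M$ at $s=1$ is
$O(M^{-1+\ep})$, and residues may be summed termwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trivial} and \eqref{eq:Za}, we have
$Z_M^b(s)\ll M^{-1+\ep}|s|$ for $1<\sigma<2$. Combining this with \eqref{eq:Zb}
by the Phragm\'en--Lindel\"of principle gives
$Z_M^b(s)\ll M^{2-3\min\{\sigma,1\}+\ep}|s|^2$ for $1/2<\sigma<2$. Thus
$\sum_MZ_M^a$ and $\sum_MZ_M^b$ converge locally uniformly for $2/3<\sigma<2$.
The residue of $Z_M$ is $Z_M^a(1)/2$.
\end{proof}

\section{Estimating $Z_0(s)$ -- first step}\label{sec:Z0a}

For $\sigma>1$, Mellin inversion in $w$ and Lemma~\ref{lem:A} give
\begin{equation}\label{eq:mellin}
Z_0(s)=\frac1{2\pi i}\int_{(\sigma-1)}A(s,z)D(s,z)\dd z,
\end{equation}
where
\[D(s,z):=\zeta(1+z)\sum_\qq c_\qq(s)\,d\,w_\qq^{-1-z}.\]
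Put
\[
X_1:=p^{1-2s+z},\quad X_3:=p^{2-3s+z},\quad X_4:=p^{1-2s},\quad
X_5:=p^{-s-z},\quad X_6:=p^{-1-z}.
\]
The indices match the torsor variables of \cite{Der}. The sum over $\qq$ has the
Euler factors $\sum_\bt g(\bt)p^{\min\{a,b\}+c(1+z)}$, which by \eqref{eq:g} are
\[
\begin{split}
&\frac{1-3y^2+2y^3}{1-X_3}-\frac{y(1-y)X_6}{1-X_5}
+(1-y)(1-y^2)\bigg(\frac{2X_1}{(1-X_1)(1-X_3)}\\
&\qquad\qquad+\frac{X_4}{(1-X_3)(1-X_4)}+\frac{X_5}{(1-X_4)(1-X_5)}\bigg).
\end{split}
\]
Using $X_3X_5=X_4^2$, $X_1X_5=X_3X_6=yX_4$ and $X_1X_6=y^2$, we can write this
as $(1-y)\Phi_p/((1-X_1)(1-X_3)(1-X_5))$, where
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi_p(s,z):={}&1+X_1+(X_4+y)(1-X_1)-2y^2+y^3\\
&-y(1-y)(2+y)X_4-y(1-y)X_5-yX_6.
\end{split}
\end{equation}
Therefore
\begin{equation}\label{eq:D}
D(s,z)=\zeta(2s-1-z)\zeta(3s-2-z)\zeta(s+z)\zeta(1+z)\prod_p(1-y)\Phi_p.
\end{equation}

\begin{lemma}\label{lem:D}
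In the region $\sigma>2/3$, $-\sigma-1/3<\RE z<2\sigma-4/3$, we have
\[
\begin{split}
D(s,z)={}&\zeta(2s-1-z)^2\zeta(3s-2-z)\zeta(2s-1)\zeta(s+z)\zeta(1+z)\\
&\times\frac{\zeta(4s-1+z)\,G(s,z)}
{\zeta(4s-2-2z)\zeta(4s-2-z)^2\zeta(4s-2)\zeta(2s+z)\zeta(1+s+z)},
\end{split}
\]
with $G$ holomorphic and bounded.
\end{lemma}

\begin{proof}
Here $X_1,X_4,yX_5\ll p^{-1/3-\delta}$ and $y,yX_6\ll p^{-2/3-\delta}$. Also
$X_1\cdot yX_5=y^2X_4$. Up to errors $O(p^{-1-\delta})$, both $(1-y)\Phi_p$ and
\[\frac{(1+X_1)(1+X_4)(1-X_1X_4)^2(1-yX_5)(1-yX_6)}{1-yX_4X_5}\]
are equal to $1+X_1+X_4-X_1X_4-yX_5-yX_6$. Now use \eqref{eq:D}.
\end{proof}

Let $R_0(s),R_1(s),R_2(s),R_3(s)$ be the residues of $z\mapsto A(s,z)D(s,z)$ at
the points $0$, $1-s$, $2s-2$, $3s-3$, respectively, at first for $s\ne1$ with
$\sigma$ close to $1$. For $2/3<\sigma<1$, let $I(s)$ denote the right-hand side
of \eqref{eq:mellin}.

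\begin{lemma}\label{lem:Z0}
The function $Z_0$ continues to $|\sigma-1|<1/100$, with polynomial growth and
with a single pole at $s=1$, where $Z_0(s)\sim24c_{S,H}(s-1)^{-5}$. For
$99/100<\sigma<1$,
\begin{equation}\label{eq:five}
Z_0=I+R_0+R_1-R_2-R_3.
\end{equation}
The functions $I,R_0,R_2,R_3$ continue meromorphically to $2/3<\sigma<1$. All
poles of $I,R_0,R_2$ are zeros of $\zeta(4s-2)$. All poles of $R_3$, except
possibly $s=5/7$, are zeros of $\zeta(4s-2)\zeta(5s-3)$.
\end{lemma}

\begin{proof}
For $|\sigma-1|<1/100$ and $|\RE z|\le4/100$, the convexity bound gives
$D\ll(|s|+|z|)^{1/2}$ away from the poles. By Lemma~\ref{lem:A}, we may shift
contours in this range. For $1<\sigma<101/100$, move the line in
\eqref{eq:mellin} to $\RE z=-4/100$. This gives $R_0+R_1$ plus an integral which,
after division by $\zeta(2s-1)$, is holomorphic for $|\sigma-1|<1/100$. For
$\sigma<1$, move the line back to $\RE z=\sigma-1$. We now cross $3s-3$ and
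$2s-2$, and obtain \eqref{eq:five}.

We have $A(1,0)=\omega_\infty$ and $\Phi_p(1,0)=(1-1/p)^2(1+5/p+1/p^2)$. Hence
\[
\lim_{s\to1}(s-1)^5(R_0+R_1)
=\left(\frac1{2^3\cdot3}-\frac1{3^2\cdot4\cdot2}\right)864\,c_{S,H}=24\,c_{S,H}.
\]

Let $2/3<\sigma<1$ and $\RE z=\sigma-1$. The second line of the formula in
Lemma~\ref{lem:D} is then a bounded holomorphic function divided by
$\zeta(4s-2)$. Of the five factors in the first line that involve $z$, three
have argument of real part $\sigma$, and two of real part $2\sigma-1$. Weyl's
bound $\zeta(1/2+i\tau)\ll\jb\tau^{1/6+\ep}$, convexity and the functional
equation show that their product is $O(\jb\tau^{3/9+2\cdot5/18+\ep})$, locally
uniformly in $s$. This exponent is less than $1$. So $\zeta(4s-2)I(s)$ is
holomorphic, as one sees by parameterizing the line as $z\in s-1+i\RR$.

The points $z=0$ and $z=2s-2$ lie in the regions of Lemmas~\ref{lem:A}
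and~\ref{lem:D}, which gives the claim for $R_0$ and $R_2$. Finally,
\begin{equation}\label{eq:R3}
R_3(s)=A(s,3s-3)\frac{\zeta(2s-1)\zeta(3s-2)\zeta(4s-3)\zeta(7s-4)}
{\zeta(4s-2)^2\zeta(5s-3)}G_3(s)
\end{equation}
with $G_3$ holomorphic and bounded in $2/3<\sigma<1$. The possible pole of the
first factor at $3/4$ is cancelled by $\zeta(4s-2)^{-2}$.
\end{proof}

The point $z=1-s$ leaves the region of Lemma~\ref{lem:D} at $\sigma=7/9$, and
$R_1$ requires infinitely many zeta factors. By \eqref{eq:Phi}, we have
$\Phi_p(s,1-s)=(1-1/p)f_p(p^{-s})$ with
\[f_p(y):=1+\frac1p+y+(p-1)y^2+p(p-1)y^3-p^2y^4-p^2(p+1)y^5.\]
Define $a_j,b_j$ by
\[
\alpha(X):=\frac{1-X}{1+X}=\sum_{j\ge0}a_jX^j,\qquad
-\frac2{1+X}-\frac{\alpha(X)^2+\alpha(X^2)}2=\sum_{j\ge0}b_jX^j.
\]
Then $a_0=1$ and $a_j=2(-1)^j$ for $j\ge1$. The $b_j$ are integers with $b_0=-3$
and $b_j\ll j+1$.

\begin{lemma}\label{lem:R1}
The function $R_1$ continues meromorphically to $2/3<\sigma<1$, where
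\[
\begin{split}
R_1(s)={}&A(s,1-s)\frac{\zeta(3s-2)^2\zeta(4s-3)\zeta(2-s)}{\zeta(6s-4)}G_1(s)\\
&\times\prod_{j\ge0}\zeta\big(2s-1+j(3s-2)\big)^{a_j}
\zeta\big(4s-2+j(3s-2)\big)^{b_j}.
\end{split}
\]
Here $G_1$ is holomorphic and bounded, and $G_1(s)=0$ only if $f_p(p^{-s})=0$
for some $p$. There is no pole of $R_1$ in the real interval $[3/4,1)$.
\end{lemma}

\begin{proof}
For $z=1-s$, we have $X_1=p^{2-3s}\ll p^{-\delta}$ and $yX_1=X_4^2$. Also
$X_4\ll p^{-1/3-\delta}$, $X_5=1/p$ and $yX_6=1/p^2$. Thus
\[(1-y)\Phi_p=1+X_1+X_4(1-X_1)-2X_4^2+O(p^{-1-\delta}).\]
For large $p$, up to errors $O(p^{-1-\delta})$, the logarithms of
\[
\frac{(1-y)\Phi_p}{1+X_1}\qquad\text{and}\qquad
\prod_{j\ge0}(1-X_4X_1^j)^{-a_j}(1-X_4^2X_1^j)^{-b_j}
\]
are both equal to
\[X_4\alpha(X_1)-X_4^2\left(\frac{\alpha(X_1)^2}2+\frac2{1+X_1}\right).\]
The second expression is holomorphic and non-zero for every $p$. Let $G_1$ be
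the absolutely convergent product over $p$ of the quotients of the two
expressions. The formula then follows from \eqref{eq:D}. The product over $j$
converges since the logarithms of its factors decay geometrically.

As $\zeta$ has no zero in $[0,\infty)$, the only candidate for a pole in
$[3/4,1)$ is $3/4$. There $A(s,1-s)\zeta(8s-5)^2$ has a pole of order at most
$3$, and $\zeta(4s-2)^{-3}$ has a triple zero.
\end{proof}

\section{Estimating $Z_0(s)$ -- second step}\label{sec:Z0b}

We use the following facts about $\zeta$. First,
\begin{equation}\label{eq:littlewood}
1/\zeta(s)\ll\jb t^\ep\qquad(\sigma>\Theta),
\end{equation}
by Littlewood's argument \cite[\S14.2]{Tit}, with $\Theta$ in place of $1/2$.
Next, let $m_l(\alpha):=T^{-1}\int_1^T|\zeta(\alpha+it)|^l\dd t$. Then
\begin{equation}\label{eq:moments}
\begin{gathered}
m_4(\alpha)\ll T^\ep,\quad m_8(\alpha)\ll T^{1/2+\ep},\quad
m_{12}(\alpha)\ll T^{1+\ep}\qquad(\alpha\ge1/2),\\
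m_{12}(\alpha)\ll T^\ep\qquad(\alpha\ge0.73).
\end{gathered}
\end{equation}
The first bound is classical \cite[Chapter~VII]{Tit}, the third is due to
Heath-Brown \cite{HB}, and the second follows from these two by Cauchy's
inequality. The last is contained in \cite[Theorem~8.4]{Ivi}.

For a function $f$ on a vertical line, $T\ge1$ and $l\in\{1,2\}$, write
\[\|f\|_l:=\left(\frac1T\int_{T\le|t|\le2T}|f(\sigma+it)|^l\dd t\right)^{1/l}.\]
Consider products of factors $\zeta(\alpha+ijt)$, with $j$ a non-zero integer.
Call such a product $\Pi$ \emph{admissible} if it has at most four factors, all
with $\RE\alpha\ge1/2$, or if it has three factors with $\RE\alpha\ge1/2$ and at
most three more with $\RE\alpha\ge0.73$. By H\"older's inequality and
\eqref{eq:moments}, admissible products satisfy
\begin{equation}\label{eq:adm}
\|\Pi\|_1\ll T^\ep,\qquad\|\Pi\|_2\ll T^{1/4+\ep}.
\end{equation}

\begin{lemma}\label{lem:means}
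The functions $I,R_0,R_2$ are holomorphic and of polynomial growth in
$3/4<\sigma<1$. On the line $\sigma=3/4+\ep$, they satisfy
\[\|f\|_1\ll T^{1/4+\ep},\qquad\|f\|_2\ll T^{1/2+\ep}.\]
The functions $R_1,R_3$ are holomorphic and of polynomial growth in
$\theta<\sigma<1$. On the line $\sigma=\theta+\ep$, they satisfy
\[\|f\|_1\ll T^{4-5\theta+\ep},\qquad\|f\|_2\ll T^{1/2+\ep}.\]
\end{lemma}

\begin{proof}
For $\theta<\sigma<1$, we have $5\sigma-3>6\sigma-4>\Theta$. So holomorphy and
polynomial growth follow from Section~\ref{sec:Z0a}, together with
Lemmas~\ref{lem:A} and~\ref{lem:Ares} and \eqref{eq:littlewood}. We will use
that, by the functional equation, a factor with $\RE\alpha<1/2$ may be reflected
in the critical line at the cost of $T^{1/2-\RE\alpha}$.

Let $\sigma=3/4+\ep$. Then $R_0\ll|\zeta(2s-1)^3\zeta(3s-2)\zeta(s)|$, which is
$O(T^{1/4}|\Pi|)$ for an admissible $\Pi$. We write $R_2$ as an integral over the
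circle $|z-2s+2|=\ep/2$. On this circle,
\[AD\ll|\zeta(3s-2-z)\zeta(2s-1)\zeta(s+z)\zeta(1+z)|.\]
Only $\zeta(s+z)$ needs to be reflected, so this is again $O(T^{1/4}|\Pi|)$. In
both cases, \eqref{eq:adm} gives the claim.

For $I$, we use \eqref{eq:Aline}. In its $j$-th term, substitute
$\tau=jt+\tau'$ and split the integral into ranges $L\le\jb{\tau'}<2L$, with
$L=1,2,4,\dots$. By Cauchy's inequality, one such range contributes to $\|I\|_2$
at most a constant times $\min\{1,T/L\}$ times the root mean square of $D$ over
the box $|t|\le2T$, $|\tau'|\le2L$. Here $D$ is bounded in terms of the six
factors in the first line of Lemma~\ref{lem:D}. Three of their arguments have
real part $3/4+\ep$, and three have real part $1/2+2\ep$. Each imaginary part is
a non-zero linear form in $t,\tau'$. By the twelfth moments in
\eqref{eq:moments} and H\"older's inequality, the root mean square is
$O((T+L)^{1/4+\ep/2})$. Summing over $L$ gives
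$\|I\|_1\ll\|I\|_2\ll T^{1/4+\ep}$.

Let $\sigma=\theta+\ep$. By Lemma~\ref{lem:R1}, \eqref{eq:R3},
Lemma~\ref{lem:Ares}\eqref{it:decay} and \eqref{eq:littlewood},
\begin{align*}
R_1&\ll T^{-1+\delta}|\zeta(2s-1)\zeta(3s-2)^2\zeta(4s-3)|
\ll T^{15/2-10\theta+\delta}|\Pi|,\\
R_3&\ll T^{-1/2+\delta}|\zeta(2s-1)\zeta(3s-2)\zeta(4s-3)|
\ll T^{11/2-7\theta+\delta}|\Pi'|,
\end{align*}
with $\Pi,\Pi'$ admissible. Since $\theta\ge3/4$, both $15/2-10\theta$ and
$11/2-7\theta$ are at most $4-5\theta\le1/4$. We conclude by \eqref{eq:adm}.
\end{proof}

\section{Locating poles}\label{sec:poles}

By Lemmas~\ref{lem:sumM}, \ref{lem:Z0} and~\ref{lem:R1}, the function $Z$ is
meromorphic for $\sigma>2/3$. In the strip $2/3<\sigma<1$, every non-real pole
of $Z-R_1$ is a zero of $\zeta(4s-2)\zeta(5s-3)$. To find poles of $Z$, we must
rule out cancellation between the factors in Lemma~\ref{lem:R1}.

\begin{lemma}\label{lem:fp}
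For every prime $p$, the polynomial $f_p$ has no zero with $|y|\le p^{-3/4}$.
\end{lemma}

\begin{proof}
With $\lambda=p^{-1/4}$, the polynomial $f_p(\lambda^3x)$ is
\[
1+\lambda^4+\lambda^3x+(\lambda^2-\lambda^6)x^2+(\lambda-\lambda^5)x^3
-\lambda^4x^4-(\lambda^3+\lambda^7)x^5.
\]
For $p\ge17$, we have $\lambda<1/2$ and so $\lambda+\lambda^2+2\lambda^3<1$.
Hence the constant term dominates for $|x|\le1$.

For the other primes, we use the Schur--Cohn test. Given a real polynomial $f$
of degree $n$, let $\kappa$ be its leading coefficient divided by its constant
term. Suppose that $|\kappa|<1$ and that $f(x)-\kappa x^nf(1/x)$, which has
smaller degree, has no zero in $|x|\le1$. Then neither has $f$, by Rouch\'e's
theorem. Five such steps reduce $f_p(\lambda^3x)$ to a non-zero constant. The
successive values of $\kappa$, rounded to two decimals, are as follows.
\[
\begin{array}{r|rrrrr}
p=2&-0.59&-0.15&0.71&0.89&-0.12\\
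3&-0.44&-0.13&0.67&0.74&-0.08\\
5&-0.30&-0.10&0.62&0.57&-0.04\\
7&-0.23&-0.08&0.58&0.47&-0.03\\
11&-0.17&-0.06&0.52&0.37&-0.01\\
13&-0.15&-0.05&0.50&0.33&-0.01
\end{array}
\]
All of them lie in $(-1,1)$.
\end{proof}

\begin{lemma}\label{lem:poles}
Let $\rho$ be a zero of $\zeta$ with $\RE\rho>1/2$. Then $Z$ has a pole at
$(4+\rho)/6$, unless $\zeta$ vanishes at one of the points
\begin{equation}\label{eq:four}
\frac\rho2,\qquad\frac{2\rho-1}3,\qquad\frac{\rho+1}3,\qquad\frac{5\rho+2}6.
\end{equation}
If the Riemann hypothesis is false, $Z$ has a non-real pole with $\sigma>3/4$.
If it is true, $Z$ has a non-real pole with $\sigma=3/4$.
\end{lemma}

\begin{proof}
Let $\rho=\beta+i\gamma$ be a zero with $\beta\ge1/2$ and $\gamma\ge6\cdot10^6$,
and let $s_0=(4+\rho)/6$. Recall that $\zeta$ has no zero of real part at least
$1$. By Lemmas~\ref{lem:Ares}\eqref{it:nonzero}, \ref{lem:R1} and~\ref{lem:fp},
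the order of $R_1$ at $s_0$ is that of
\[\frac{\zeta(3s-2)^2\zeta(4s-3)\zeta(2s-1)}{\zeta(5s-3)^2\zeta(6s-4)}.\]
At $s_0$, the five arguments are the points \eqref{eq:four} and $\rho$. Also,
$Z-R_1$ is holomorphic at $s_0$ unless $\zeta((5\rho+2)/6)=0$. All zeros with
$0<\gamma\le3\cdot10^{12}$ lie on the critical line \cite{PT}. Together with
complex conjugation, this proves the first claim.

If the Riemann hypothesis is false, take $\rho$ with $\beta>1/2$ and $\gamma>0$
minimal. The points \eqref{eq:four} lie off the critical line and have ordinates
in $(0,\gamma)$. By minimality and the functional equation, none is a zero.

If it is true, then $(\rho+1)/3=1/2+i\gamma/3$ is the only point of
\eqref{eq:four} that can be a zero. Suppose that its multiplicity were at least
that of $\rho$ for all large $\gamma$. Then the number of zeros up to height $T$
would exceed the number up to height $T/3$ by only $O(1)$, which is absurd. So
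some $s_0$ is a pole.
\end{proof}

\begin{lemma}\label{lem:boundary}
Every point of the line $\sigma=2/3$ is a limit of poles of $Z$.
\end{lemma}

\begin{proof}
Fix $0<t_1<t_2$, and let $T$ be large. Consider the pairs $(\gamma,\ell)$ such
that $\zeta(1/2+i\gamma)=0$, $T/(\log T)^2<\gamma\le T$, and
$\ell\equiv5\pmod6$ is a prime with $t_1<\gamma/\ell<t_2$. By the theorem of
Hardy and Littlewood \cite[\S10.7]{Tit}, there are $\gg T$ distinct zeros on the
critical line up to height $T$. Only $O(T/\log T)$ of them lie below
$T/(\log T)^2$. So there are $\gg T^2/(\log T)^3$ pairs. They give distinct
points
\[s=\frac23+\xi,\qquad\xi:=\frac{1/6+i\gamma}\ell.\]
In terms of $\xi$, the infinite product in Lemma~\ref{lem:R1} is
\[
\prod_{j\ge0}\zeta\big(\tfrac13+(3j+2)\xi\big)^{a_j}
\zeta\big(\tfrac23+(3j+4)\xi\big)^{b_j}.
\]
We have $\ell=3j+2$ with $j$ odd, so one factor is $\zeta(1/3+\ell\xi)^{-2}$,
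and this has a pole at our point.

Another factor can vanish only if $1/3+m\xi$ with $m\ne\ell$, or $2/3+m\xi$, is
a zero $\rho'$ of $\zeta$ for some integer $m\ge1$. Then $m<4\ell$, so $\rho'$
has ordinate at most $4T$. If $\ell\nmid m$, then in each of the two cases
$\RE\rho'$ determines the reduced fraction $m/\ell$, and so $\rho'$ determines
$(\gamma,\ell)$. This excludes $O(T\log T)$ pairs. If $\ell\mid m$, then
$\RE\rho'\ge2/3$, and $\rho'$ leaves $O(1)$ choices for $\gamma$. By Carlson's
density theorem \cite[Theorem~9.17]{Tit}, there are $O(T^{8/9+\ep})$ such zeros.
This excludes $O(T^{17/9+\ep})$ pairs.

If $G_1(s)=0$, then $y=p^{-s}$ is a root of $f_p$ for some $p$. Hence
$y\bar y=p^{-(4\ell+1)/(3\ell)}$ is algebraic of degree at most $25$. But its
degree is at least $\ell$, and $\ell>25$ for large $T$. So $G_1(s)\ne0$.

The remaining factors of $R_1$ are meromorphic across $\sigma=2/3$ and not
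identically zero, by Lemma~\ref{lem:Ares}. The same is true of
$\zeta(4s-2)\zeta(5s-3)$. Their zeros exclude only $O(1)$ pairs. Thus some pair
gives a pole of $Z$ with $t_1<t<t_2$, and its real part tends to $2/3$ as
$T\to\infty$. Since $t_1,t_2$ are arbitrary and the set of poles is stable under
conjugation, the lemma follows.
\end{proof}

\section{The final step}\label{sec:final}

Part~\eqref{it:zeta} of the theorem follows from Lemmas~\ref{lem:sumM},
\ref{lem:Z0}, \ref{lem:R1}, \ref{lem:means} and~\ref{lem:boundary}. We define
$BP(\log B)$ as the residue of $Z(s)B^s/s$ at $s=1$. By Lemmas~\ref{lem:sumM}
and~\ref{lem:Z0}, $P$ has degree $4$ and leading coefficient $c_{S,H}$.

Fix a smooth function $K\ge0$ with support in $[-1,1]$ and integral $1$. Its
transform $\widetilde K(s):=\int K(x)e^{sx}\dd x$ decays rapidly in vertical
strips. For $1\le T\le B$, put
\[E(B;T):=\int K(x)E(Be^{x/T})\dd x.\]
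Since $N_{U,H}$ is non-decreasing,
\begin{equation}\label{eq:unsmooth}
|E(B)|\le|E(Be^{1/T};T)|+|E(Be^{-1/T};T)|+O(B^{1+\ep}/T).
\end{equation}

\begin{lemma}\label{lem:final}
For $1\le T\le B$, we have
\[
E(B;T)\ll B^\ep\left(\frac BT+B^{1/2}T^{3/2}+B^{2/3}T^{2/3}+B^{3/4}T^{1/4}
+B^\theta T^{(4-5\theta)_+}\right)
\]
and
\[
\left(\frac1B\int_{B/3}^{6B}E(x;T)^2\dd x\right)^{1/2}
\ll B^\ep\left(\frac BT+B^{1/2}T+B^{2/3}T^{1/6}+B^\theta\right).
\]
\end{lemma}

\begin{proof}
Write
\[
\mathcal{J}_\sigma[f](B):=\frac1{2\pi i}\int_{(\sigma)}f(s)\widetilde K(s/T)
\frac{B^s}s\dd s.
\]
By Mellin inversion, $E(B;T)$ is $\mathcal{J}_{1+\ep}[Z](B)$ minus the residue
of the integrand at $s=1$. We insert $Z=Z_0+\sum_MZ_M$. Since
\[\mathcal{J}_{1+\ep}[Z_M](B)=\int K(x)N_M(Be^{x/T})\dd x,\]
Lemmas~\ref{lem:trivial} and~\ref{lem:sumM} show that the terms with $M>T$ and
their residues contribute $O(B^{1+\ep}/T)$.

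For the other terms, we move the line just to the left of $1$, which accounts
for their residues. We then split the integrand by Lemma~\ref{lem:ZM} and
\eqref{eq:five}, and move each piece to the line $\sigma_0+\ep$ given in the
following table. No further pole is crossed.
\[
\begin{array}{l|ccc}
f&\sigma_0&\mu_1&\mu_2\\\hline
\sum_{M\le T}Z_M^b&1/2&3/2&1\\
\zeta(2s-1)\sum_{M\le T}Z_M^a&2/3&2/3&1/6\\
I,\ R_0,\ R_2&3/4&1/4&0\\
R_1,\ R_3&\theta&(4-5\theta)_+&0
\end{array}
\]
On these lines, a dyadic decomposition in $t$ gives
\[
\int\left|\frac{f(s)\widetilde K(s/T)}s\right|\dd t\ll T^{\mu_1+O(\ep)},\qquad
\int\left|\frac{f(s)\widetilde K(s/T)}s\right|^2\dd t\ll T^{2\mu_2+O(\ep)}.
\]
For the first row, this follows from \eqref{eq:Zb}. For the second, we use
\eqref{eq:Za} and the fact that reflecting $\zeta(2s-1)$ costs $|t|^{1/6}$,
together with \eqref{eq:moments}. For the last two, we use
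Lemma~\ref{lem:means}.

The first estimate gives
$\mathcal{J}_{\sigma_0+\ep}[f](B)\ll B^{\sigma_0+O(\ep)}T^{\mu_1}$. The second
and Plancherel's theorem give
\[
\int_0^\infty|\mathcal{J}_{\sigma_0+\ep}[f](x)|^2x^{-2\sigma_0-2\ep-1}\dd x
\ll T^{2\mu_2+O(\ep)}.
\]
Adding the contributions and renaming $\ep$ proves the lemma.
\end{proof}

By \eqref{eq:unsmooth}, the first bound of Lemma~\ref{lem:final} with
$T=B^{1/5}$ gives part~\eqref{it:point} of the theorem. The second bound with
$T=B^{1/4}$ gives part~\eqref{it:mean}.

For part~\eqref{it:omega}, consider
\[\mathcal{E}(s):=\int_1^\infty E(B)B^{-s-1}\dd B.\]
This is $Z(s)/s$ minus its principal part at $s=1$. If
$E_2(B)\ll B^{3/4+\ep}$ for all $\ep$, then $\mathcal{E}$ is holomorphic for
$\sigma>3/4$, and Lemma~\ref{lem:poles} implies the Riemann hypothesis. The
converse is part~\eqref{it:mean}.

If $E_2(B)=o(B^{3/4})$, then $\mathcal{E}$ is holomorphic for $\sigma>3/4$ and
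is $o(1/(\sigma-3/4))$ as $\sigma\to3/4$. This contradicts
Lemma~\ref{lem:poles}, whether or not the Riemann hypothesis holds.

Finally, suppose that, for one choice of sign and some $c>0$, we have
$cB^{3/4}\pm E(B)\ge0$ for all large $B$. By Lemmas~\ref{lem:sumM}, \ref{lem:Z0}
and~\ref{lem:R1}, $\mathcal{E}$ has no singularity on the real half-line
$[3/4,\infty)$. By Landau's theorem, the Mellin transform of $cB^{3/4}\pm E(B)$
converges for $\sigma>3/4$. Hence $\mathcal{E}$ is holomorphic there, and
Lemma~\ref{lem:poles} provides a pole $3/4+it_0$ with $t_0\ne0$, which does not
depend on $c$. Comparing the transform at $\sigma+it_0$ and at $\sigma$ gives
\[\limsup_{\sigma\to3/4^+}(\sigma-3/4)|\mathcal{E}(\sigma+it_0)|\le c.\]
The left-hand side is positive, so $c$ cannot be arbitrarily small. Therefore
$E(B)=\Omega_\pm(B^{3/4})$, and all parts of the theorem are proved.

\begin{thebibliography}{FMT89}

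\bibitem[BB07]{BB}
R.~de la Bret\`eche and T.~D. Browning, \emph{On Manin's conjecture for singular
del Pezzo surfaces of degree four, I}, Michigan Math. J. \textbf{55} (2007),
51--80.

\bibitem[BS07]{BS}
G.~Bhowmik and J.-C. Schlage-Puchta, \emph{Natural boundaries of Dirichlet
series}, Funct. Approx. Comment. Math. \textbf{37} (2007), 17--29.

\bibitem[BSD07]{BSD}
R.~de la Bret\`eche and P.~Swinnerton-Dyer, \emph{Fonction z\^eta des hauteurs
associ\'ee \`a une certaine surface cubique}, Bull. Soc. Math. France
\textbf{135} (2007), 65--92.

\bibitem[Dah52]{Dah}
G.~Dahlquist, \emph{On the analytic continuation of Eulerian products}, Ark.
Mat. \textbf{1} (1952), 533--554.

\bibitem[Der07]{Der}
U.~Derenthal, \emph{Manin's conjecture for a quintic del Pezzo surface with
$\Atwo$ singularity}, arXiv:0710.1583.

\bibitem[DL12]{DL}
U.~Derenthal and D.~Loughran, \emph{Equivariant compactifications of
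two-dimensional algebraic groups}, arXiv:1212.3518.

\bibitem[Est28]{Est}
T.~Estermann, \emph{On certain functions represented by Dirichlet series}, Proc.
London Math. Soc. (2) \textbf{27} (1928), 435--448.

\bibitem[FMT89]{FMT}
J.~Franke, Yu.~I. Manin and Yu.~Tschinkel, \emph{Rational points of bounded
height on Fano varieties}, Invent. Math. \textbf{95} (1989), 421--435.

\bibitem[HB78]{HB}
D.~R. Heath-Brown, \emph{The twelfth power moment of the Riemann zeta-function},
Quart. J. Math. Oxford (2) \textbf{29} (1978), 443--462.

\bibitem[Ivi85]{Ivi}
A.~Ivi\'c, \emph{The Riemann zeta-function}, Wiley, New York, 1985.

\bibitem[Lou10]{Lou}
D.~Loughran, \emph{Manin's conjecture for a singular sextic del Pezzo surface},
arXiv:1009.2364.

\bibitem[Ope26]{OAI}
OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\RE s>7/8$},
preprint, September 2026, \texttt{github.com/openai/math}.

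\bibitem[Pey95]{Pey}
E.~Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano},
Duke Math. J. \textbf{79} (1995), 101--218.

\bibitem[PT21]{PT}
D.~Platt and T.~Trudgian, \emph{The Riemann hypothesis is true up to
$3\cdot10^{12}$}, Bull. London Math. Soc. \textbf{53} (2021), 792--797.

\bibitem[Tit86]{Tit}
E.~C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, second
edition, revised by D.~R. Heath-Brown, Oxford University Press, 1986.

\bibitem[TT11]{TT}
S.~Tanimoto and Yu.~Tschinkel, \emph{Height zeta functions of equivariant
compactifications of semi-direct products of algebraic groups},
arXiv:1104.0266.

\bibitem[TTT26]{TTT}
R.~Takloo-Bighash, S.~Tanimoto and Yu.~Tschinkel, \emph{Manin's conjecture for
equivariant compactifications of algebraic groups and homogeneous spaces},
arXiv:2612.37749.

\bibitem[Wan23]{Wan}
V.~Y. Wang, \emph{Asymptotic growth of translation-dilation orbits},
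arXiv:2309.07626.

\end{thebibliography}

\end{document}
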